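\documentclass[12pt, a4paper, oneside]{amsart}
\usepackage[a4paper, margin=2cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainth}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\As}{\mathcal{A}_{\mathrm{sep}}}
\newcommand{\Al}{\mathcal{A}_{\mathrm{lat}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Dim}{Dim}

\title{Exponential bases with brackets on arbitrary sets in $\R^d$, $d\geq 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
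\keywords{Exponentials, basis with brackets, complete and minimal system, Paley--Wiener space}

\begin{document}

\begin{abstract}
Let $\Omega\subset\R^d$, $d\geq2$, be any measurable set of finite positive measure. We prove that $L^2(\Omega)$ has a basis with brackets which consists of exponentials with real frequencies and has almost orthogonal blocks. In particular, $L^2(\Omega)$ has a complete and minimal system of exponentials.
\end{abstract}

\maketitle

\section{Introduction}

Let $\{x_\lambda\}_{\lambda\in\Lambda}$ be a system in a Hilbert space, and let $\Lambda$ be divided into finite blocks $\Lambda_1,\Lambda_2,\ldots$ The system is a \emph{basis with brackets} if every vector $f$ has a unique family of coefficients for which
$$f=\sum_{k=1}^\infty f_k,\qquad f_k=\sum_{\lambda\in\Lambda_k}c_\lambda x_\lambda,$$
with convergence in norm. It is a \emph{Riesz basis with brackets} if, in addition, $\|f\|^2\asymp\sum_k\|f_k\|^2$. For unit vectors and blocks of size one these are Schauder and Riesz bases. A basis with brackets is complete, and it is minimal: no element lies in the closed span of the others.

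A central problem of nonharmonic Fourier analysis is to decide which spaces $L^2(\Omega)$ have a basis of exponentials, and in what sense. Orthogonal bases are rare: by a theorem of Lev and Matolcsi, a convex body has one only if it tiles by translations (see~\cite{LM}). Riesz bases exist for finite unions of axis-parallel boxes (see~\cite{KN}), for bounded Riemann measurable lattice multi-tiles (see~\cite{GL}) and for zonotopes (see~\cite{DL}). However, Kozma, Nitzan and Olevskii found a bounded set on the line with no Riesz basis of exponentials (see~\cite{KNO}). Recently Ortega-Cerd\`a and Wan showed that the disc and the triangle have none either (see~\cite{OC,Wan}).

It is therefore natural to weaken the notion of basis. Semenov proved that on an interval the exponential Schauder bases form a strictly larger class than the Riesz bases, and pointed out that the negative results above concern only the latter (see~\cite{Sem}). Freeman, Liehr and Taylor obtained a Schauder basis of exponentials for a specially constructed weight on the line (see~\cite{FLT}). For a prescribed set, even the existence of a complete and minimal system is a problem. As far as we know, it goes back to Olevskii and Ulanovskii, who considered sets of finite measure on the line (see~\cite{OU} and the discussion in~\cite{OC}). The closest earlier result known to us is due to Ortega-Cerd\`a: every bounded convex domain in $\R^d$ has a complete and minimal system of exponentials (see~\cite[Theorem~9.1]{OC}). Completeness and minimality alone do not give convergent expansions.

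In this article we show that for $d\geq2$ \emph{every} set of finite positive measure has a Riesz basis with brackets, and the constants can be taken arbitrarily close to one. No regularity or boundedness is assumed. To our knowledge the result is new already for the disc. It follows from an approximation theorem which fails on an interval: apart from one symmetry constraint, every subspace of $L^2(\Omega)$ is a limit of spans of exponentials.

\section{Main result}

Throughout, $d\geq2$ and $\Omega\subset\R^d$ is a measurable set of finite positive measure. Put $e_\lambda(x)=e^{i\lambda\cdot x}$ for $\lambda\in\R^d$.

\begin{mainth}\label{th:main}
For every $\eps\in(0,1)$ there exist a locally finite set $\Lambda\subset\R^d$ and radii $0=R_0<R_1<\cdots\to\infty$ such that every $f\in L^2(\Omega)$ has a unique expansion
$$f=\sum_{k=1}^\infty f_k,\qquad f_k=\sum_{\lambda\in\Lambda,\ R_{k-1}\leq|\lambda|<R_k}c_\lambda e_\lambda .$$
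The series over $k$ converges unconditionally, and
\begin{equation}\label{eq:parseval}
(1-\eps)\sum_k\|f_k\|^2\leq\|f\|^2\leq(1+\eps)\sum_k\|f_k\|^2 .
\end{equation}
In particular, $\{e_\lambda\}_{\lambda\in\Lambda}$ is complete and minimal. If $\Omega$ is bounded, then $\Lambda$ can be chosen uniformly discrete.
\end{mainth}

By duality, every square integrable function with spectrum in $\Omega$ is recovered from its values on $\Lambda$ by a convergent interpolation series with brackets, and no sample is redundant. We make no claim about convergence without brackets.

Write $[Z]$ for the closed span of $\{e_\lambda\}_{\lambda\in Z}$ and $P_E$ for the orthogonal projection onto $E$. For closed subspaces, $E_\nu\to E$ means that $P_{E_\nu}\to P_E$ strongly.

We call $\Omega$ \emph{symmetric} if it is centrally symmetric up to a null set. In this case we always put the centre at the origin and define $f^*(x)=\overline{f(-x)}$. Since $e_\lambda^*=e_\lambda$, every limit of spaces $[Z]$ is invariant under this conjugation. For symmetric $\Omega$, a subspace $E$ is called \emph{admissible} if $E^*=E$, and a vector $f$ is called admissible if $f^*=f$. For all other sets, every subspace and every vector is called admissible.

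\begin{mainth}\label{th:dense}
For every admissible closed subspace $E\subset L^2(\Omega)$ there exist finite sets $Z_\nu\subset\{|\lambda|>\nu\}$ such that $[Z_\nu]\to E$. If $\Omega$ is bounded, these sets can be chosen $\delta$-separated, where $\delta>0$ depends only on $\Omega$.
\end{mainth}

Theorem~\ref{th:dense} is false for an interval. There, the Fourier transforms of functions in $[Z]^\perp$ can be divided by $\lambda-\zeta$ at any nonreal zero $\zeta$ without leaving the space. By Hurwitz's theorem this property passes to limits. Our method does not decide whether Theorem~\ref{th:main} holds for $d=1$.

Young proved that on an interval the system biorthogonal to a complete and minimal system of exponentials is complete (see~\cite{Young}). This fails for every set in higher dimensions, including the cube.

\begin{mainth}\label{th:young}
For every $r\in\{1,2,\ldots,\infty\}$ there exists a complete and minimal system of exponentials in $L^2(\Omega)$ whose biorthogonal system has closed span of codimension $r$.
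\end{mainth}

Here is an outline of the proof.
\begin{enumerate}
\item Theorem~\ref{th:dense} gives a new block which almost contains a prescribed vector and is almost orthogonal to the previous blocks. Repeating this proves Theorem~\ref{th:main}.
\item For Theorem~\ref{th:dense}, take a sparse random family of parallel lattice rows. Add random points until the density is just below the critical one. After a large hole is made around the origin, the span is almost orthogonal to any given function.
\item The derivatives of $e_\lambda$ transversal to the rows raise the density above the critical one. Hence they are complete modulo this span, in spite of the hole.
\item A long piece of a row satisfies one approximate linear relation which is much more accurate than all the others. A tiny displacement of the frequencies turns it into one prescribed combination of transversal derivatives.
\item Remote auxiliary frequencies tie different rows together. In the limit only the sum of their combinations is added to the span.
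\end{enumerate}

The idea of extracting derivatives from small perturbations of a lattice comes from Landau's paper~\cite{Landau64}; see also~\cite{OU}. The dimension count in Subsection~\ref{sect:random} is a stationary form of his density argument~\cite{Landau67}. It uses the standard mass transport computation of a von Neumann dimension (compare~\cite{Lyons}). The removal of one random point in Lemma~\ref{lem:dim} is in the spirit of the area theorem for erasure channels (see~\cite{Kud}).

In Section~\ref{sect:Alg} we derive Theorems~\ref{th:main} and~\ref{th:young} from Theorem~\ref{th:dense}. Section~\ref{sect:Blocks} reduces Theorem~\ref{th:dense} to a statement about finitely many rows, which is proved in Section~\ref{sect:Tech}.

\subsection{Notation}
For $G\subset\R^m$ let $|G|$ be its Lebesgue measure divided by $(2\pi)^m$. The norm of $L^2(G)$ is taken with the same normalization. We put $\widehat f(\lambda)=\langle f,e_\lambda\rangle$, so that $\int_{\R^m}|\widehat f(\lambda)|^2d\lambda=\|f\|^2$. We write $x=(x_1,x')$ with $x'=(x_2,\ldots,x_d)$, and
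$$\Omega_t=\{x' \mid (t,x')\in\Omega\},\qquad w(t)=|\Omega_t|.$$
From now on a set is called \emph{separated} if the $\ell^\infty$-distances between its points are at least $1/4$. By $\cP_M$ we denote the algebraic polynomials of degree at most $M$.

We will use the following remark. The function $c\mapsto|\Omega\cap(2c-\Omega)|$ is continuous and vanishes at infinity. Therefore, if $\Omega$ is not symmetric, then
\begin{equation}\label{eq:asym}
\sup\{|S| \mid S\subset\Omega\text{ is symmetric}\}<|\Omega|.
\end{equation}

\section{The Algorithm}\label{sect:Alg}

\subsection{Limits of subspaces}
Let $\cA=\cA(\Omega)$ be the class of all limits of spaces $[Z_\nu]$ with finite $Z_\nu$. Let $\As$ be the subclass for which the $Z_\nu$ can be chosen separated. Let $\Al\subset\As$ be the subclass for which, in addition, $\max_{\lambda\in Z_\nu}\dist(\lambda,\Z^d)\to0$. Convergence of subspaces is metrizable, so all three classes are closed under limits. Translating $\Omega$ only multiplies each exponential by a constant, so it preserves these classes.

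\begin{lemma}\label{lem:sum}
Let $E_\nu\to E$, and let $f_{\nu,i}\to f_i$ in norm for $1\leq i\leq r$. If $f_1,\ldots,f_r$ are linearly independent modulo $E$, then $E_\nu+\Span_i f_{\nu,i}\to E+\Span_i f_i$.
\end{lemma}
\begin{proof}
The vectors $(1-P_{E_\nu})f_{\nu,i}$ converge to the independent vectors $(1-P_E)f_i$. Hence the projections onto their spans converge in norm.
\end{proof}

\begin{lemma}\label{lem:add}
\begin{enumerate}
\item If $E\in\Al$ and $Y\subset\Z^d$, then $\overline{E+[Y]}\in\Al$.
\item If $E\in\Al$ and $X$ is a separated set at $\ell^\infty$-distance at least $3/8$ from $\Z^d$, then $\overline{E+[X]}\in\As$.
\item If $[Z_\nu]\to E$ and $E$ contains no exponential, then $\dist(0,Z_\nu)\to\infty$.
\item Let $\Omega'\subset\Omega$ have positive measure. If $W=L^2(\Omega\setminus\Omega')\in\cA(\Omega)$ and $E\in\cA(\Omega')$, then $W\oplus E\in\cA(\Omega)$. The same holds for $\As$.
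\end{enumerate}
\end{lemma}
\begin{proof}
If $[Z_\nu]\to E$ and points $\lambda_\nu\in Z_\nu$ converge to $\lambda$ along a subsequence, then $e_\lambda\in E$. This proves (3).

In (1) and (2) we may assume that the added set is finite. After discarding some points, its exponentials are independent modulo $E$. Its union with $Z_\nu$ is then separated for large $\nu$; in case (1) this follows from the preceding observation. Now apply Lemma~\ref{lem:sum}.

In (4), the sets approximating $W$ go to infinity by (3). Distinct exponentials are independent on $\Omega'$. So Lemma~\ref{lem:sum} shows that $W+[Z]$ belongs to the class for every finite (respectively, finite separated) $Z$. It remains to let $Z$ run through the sets approximating $E$.
\end{proof}

\subsection{Steps of the construction}
For the rest of this section we assume Theorem~\ref{th:dense}. Fix a sequence $\{g_k\}$ which is dense in the set of admissible vectors. Put $E_0=\{0\}$ and $R_0=0$. Suppose that $\Lambda_1,\ldots,\Lambda_{k-1}$ have been chosen and that $E_{k-1}=[\Lambda_1\cup\dots\cup\Lambda_{k-1}]$.

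{\bf Step 1: the target.} Choose an admissible unit vector $\varphi\perp E_{k-1}$ such that $g_k\in E_{k-1}+\CC\varphi$. This is possible because $E_{k-1}$ is admissible.

{\bf Step 2: the block.} Apply Theorem~\ref{th:dense} to $\CC\varphi$. Put $\Lambda_k=Z_\nu$, $F_k=[\Lambda_k]$ and $E_k=E_{k-1}+F_k$. Since $E_{k-1}$ is finite-dimensional, we can take $\nu>R_{k-1}+1$ so large that
\begin{equation}\label{eq:stage}
\|P_{F_k}P_{E_{k-1}}\|\leq\eps\,4^{-k},\qquad \dist(g_k,E_k)<1/k .
\end{equation}

{\bf Step 3: the radius.} Choose $R_k>\max_{\lambda\in\Lambda_k}|\lambda|$.

The final frequency set is $\Lambda=\bigcup_k\Lambda_k$.

\subsection{Correctness of the Algorithm}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For a finite family $f_k\in F_k$, the first inequality in \eqref{eq:stage} gives
$$\sum_{j\ne k}|\langle f_j,f_k\rangle|\leq\eps\Big(\sum_k2^{-k}\|f_k\|\Big)^2\leq\eps\sum_k\|f_k\|^2 .$$
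So summation embeds the $\ell^2$-sum of the spaces $F_k$ isomorphically into $L^2(\Omega)$, and \eqref{eq:parseval} holds. The range is dense by the second inequality in \eqref{eq:stage}, hence it is the whole space. The exponentials inside each block are linearly independent, so the coefficients are unique and depend continuously on $f$. For bounded $\Omega$, each block is $\delta$-separated and different blocks are at distance at least one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:young}]
Divide $\N$ into $r$ infinite sets, called chains. Let $k^-$ and $k^+$ be the predecessor and the successor of $k$ in its chain. Together with $F_k=[\Lambda_k]$ we construct admissible vectors $h_k\in F_k$. We put $h_{k^-}=0$ if $k$ has no predecessor.

At stage $k$ choose $\varphi$ as in Step~1 and an admissible unit vector $\psi\perp E_{k-1}+\CC\varphi$. Put $h=h_{k^-}+2^{-k}\psi$, apply Theorem~\ref{th:dense} to $\Span\{\varphi,h\}$, and set
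$$F_k=[Z_\nu],\quad h_k=P_{F_k}h,\quad F_k'=F_k\ominus\CC h_k,\quad u_k=h_k-h_{k^-},\quad \widetilde F_k=F_k'+\CC u_k .$$
As $\nu\to\infty$ we have $F_k'\to\CC\varphi$, $u_k\to2^{-k}\psi$ and $\widetilde F_k\to\Span\{\varphi,\psi\}$. Note also that $E_k=E_{k-1}+\widetilde F_k$. Fix $\nu>R_{k-1}+1$ so large that $u_k\notin F_k'$, $\|u_k\|\leq2^{1-k}$, and \eqref{eq:stage} holds with $\widetilde F_k$ in place of $F_k$.

By the previous proof, the exponentials are complete and every $f$ has a unique expansion $f=\sum_k(f_k'+\alpha_ku_k)$ with $f_k'\in F_k'$. Define bounded operators
$$\Pi_kf=f_k'+(\alpha_k-\alpha_{k^+})h_k .$$
The vector $h_l$ is the sum of the $u_j$ over all $j\leq l$ in the chain of $l$. Hence $\Pi_k$ is a projection onto $F_k$ which vanishes on $F_l$ for $l\ne k$. Thus the system is minimal, and the orthogonal complement of the biorthogonal system is $\bigcap_k\ker\Pi_k$. This space consists of the convergent sums $\sum_k\alpha_ku_k$ with $\alpha_k$ constant on each chain. Since $\sum_k\|u_k\|<\infty$, its dimension is $r$.
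\end{proof}

\section{Existence of the blocks}\label{sect:Blocks}

In this section we prove Theorem~\ref{th:dense}, postponing one statement to Section~\ref{sect:Tech}.

\subsection{The motivation}
It is easy to approximate a given vector by exponentials with large frequencies. The difficulty is to do so without also approximating other given vectors. We therefore look for a set $\cZ$ such that $[\cZ]$ is close to $\{0\}$, while the derivatives $\partial e_\lambda/\partial\lambda_2=ix_2e_\lambda$ at some of its points are complete modulo $[\cZ]$. We then need a way of adding a single combination of these derivatives to $[\cZ]$.

Call $\Omega$ \emph{thick} if $\Omega\subset[-\frac12,\frac12]^d$ and there is $\tau>0$ such that for each $t$ either $w(t)=0$ or $w(t)\geq\tau$.

\begin{theorem}\label{th:rows}
Let $\Omega$ be thick. There exists $c\in\R^d$, equal to $0$ if $\Omega=-\Omega$, with the following property. For every finite product set $A=A_2\times\dots\times A_d\subset\Z^{d-1}$ and every finitely supported real family $\{\gamma_n\}_{n\in\Z\times A}$ we have
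$$[\Z\times A]+\CC\sum_n\gamma_n\,x_2\,e^{in\cdot(x-c)}\in\Al .$$
\end{theorem}

The coefficients are real because they come from real displacements of frequencies. This is where the symmetry of $\Omega$ will enter.

\subsection{Random sets}\label{sect:random}
In this subsection $G\subset\R^m$ is bounded and $m\geq1$. The group $\Z^m$ acts on frequency sets by translation, and on subspaces of $L^2(G)$ by multiplication by $e_n$. The words \emph{stationary} and \emph{ergodic} refer to this action.

We allow closed real-linear subspaces, with the inner product $\operatorname{Re}\langle\cdot,\cdot\rangle$. For a stationary random subspace $\cM$ put
$$\Dim\cM=\frac12\,\EE\int_Q\big(\|P_\cM e_\lambda\|^2+\|P_\cM(ie_\lambda)\|^2\big)\,d\lambda,\qquad Q=[0,1]^m .$$
The integrand equals $\sum_k|\widehat f_k(\lambda)|^2$ for any Parseval frame $\{f_k\}$ of the real Hilbert space $\cM$. We have $\Dim L^2(S)=|S|$ for $S\subset G$. The dimension is additive on orthogonal sums, and it vanishes only if $\cM=\{0\}$ almost surely. Put
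$$\cM_X=\{f\in\cM \mid \widehat f=0\text{ on }X\}.$$
Call $\cM$ \emph{flat} if $\widehat f\,\overline{\widehat g}$ is real on $\R^m$ for all $f,g\in\cM$. A flat complex subspace is zero.

We consider random sets of the form
\begin{equation}\label{eq:X}
X=\{n+h+\xi_n \mid n\in\Z^m,\ \chi_n=1\},\qquad \chi_n\in\{0,1\},\quad \xi_n\in[-\tfrac18,\tfrac18]^m,
\end{equation}
where $h\in\R^m$ is a fixed shift. We call $X$ a \emph{Bernoulli set of density} $p\in(0,1)$ if all these variables are independent, $\mathbb P(\chi_n=1)=p$, and the $\xi_n$ are uniformly distributed.

\begin{lemma}\label{lem:dim}
\begin{enumerate}
\item If the pair $(\cM,X)$ is stationary and $p=\mathbb P(\chi_0=1)$, then $\Dim\cM_X\geq\Dim\cM-p$.
\item Let $\cM$ be ergodic and let $X$ be an independent Bernoulli set of density $p$. Then $\Dim\cM_X=\Dim\cM-p$, or else $\cM_X$ is almost surely flat.
\item If in (2) the subspace $\cM$ is complex, then $\Dim\cM_X=\max\{\Dim\cM-p,0\}$.
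\end{enumerate}
\end{lemma}
\begin{proof}
The real-linear operator $T\colon\cM\to\ell^2(X)$, $Tf=\widehat f|_X$, is bounded, since $X$ is separated and $G$ is bounded. Its kernel is $\cM_X$. Let $T=J|T|$ be its polar decomposition. If $\chi_n=1$, let $\delta_n\in\ell^2(X)$ be the corresponding coordinate vector and put $u_n=J^*\delta_n$, $v_n=J^*(i\delta_n)$. Otherwise put $u_n=v_n=0$. These vectors form a Parseval frame of $\cM\ominus\cM_X$. By stationarity and Plancherel's theorem,
$$\Dim\cM-\Dim\cM_X=\frac12\,\EE\sum_n\int_Q\big(|\widehat u_n|^2+|\widehat v_n|^2\big)\,d\lambda=\frac12\,\EE\big(\|u_0\|^2+\|v_0\|^2\big)\leq p .$$
This proves (1). Equality holds if $T$ almost surely has dense range, since then $J^*$ is an isometry.

In (2) the pair $(\cM,X)$ is ergodic, because $X$ is mixing. So flatness of $\cM_X$ has probability zero or one. Suppose it has probability zero. Let $X'$ be obtained from $X$ by setting $\chi_0=0$. Its law is that of $X$ conditioned on an event of positive probability. Hence almost surely there are $f,g\in\cM_{X'}$ for which the real-analytic function $\operatorname{Im}(\widehat f\,\overline{\widehat g})$ is not identically zero. The point $h+\xi_0$ is independent of $(\cM,X')$ and has an absolutely continuous law, so this function almost surely does not vanish there. Therefore the range of $T$ contains $\CC\delta_0$ when $\chi_0=1$. The same holds for every index, so the range is dense. This proves (2), and (3) follows from (1) and (2).
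\end{proof}

Let $\Gamma$ be either the empty set or, for $m\geq2$, the random set
\begin{equation}\label{eq:Gamma}
\Gamma=\{n\in\Z^m \mid \chi'_{n_2}=1\},
\end{equation}
where the $\chi'_k\in\{0,1\}$, $k\in\Z$, are independent and $\mathbb P(\chi_k'=1)=q\in(0,1)$. It is stationary and ergodic. Let $\cZ$ be the union of $\Gamma$ and finitely many Bernoulli sets, all independent. Define $\cZ^R$ by setting to zero all variables $\chi$, $\chi'$ whose index has norm at most $R$.

The configuration $\cZ^R$ is distributed as $\cZ$ conditioned on an event of positive probability. Thus \emph{every almost sure property of $\cZ$ is also an almost sure property of $\cZ^R$}.

\begin{lemma}\label{lem:hole}
As $R\to\infty$, the spaces $[\cZ^R]^\perp$ almost surely increase to a nonrandom space $V_\infty$, which is invariant under multiplication by every $e_n$, $n\in\Z^m$. If $[\cZ]^\perp\ne\{0\}$ almost surely, then $[\Gamma]^\perp\subset V_\infty$ almost surely.
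\end{lemma}
\begin{proof}
The limit does not depend on any finite number of the independent variables. By Kolmogorov's zero--one law it is nonrandom, and then it is invariant by stationarity. Put $H=[\Gamma]^\perp$ and $H'=H\cap V_\infty$. Since $[\cZ]^\perp\subset V_\infty$, imposing zeros on the Bernoulli sets turns both $H$ and $H'$ into $[\cZ]^\perp$. If this space is nonzero, repeated application of Lemma~\ref{lem:dim}(3) gives $\Dim H'=\Dim H$. Hence $H'=H$.
\end{proof}

\subsection{The construction for thick sets}

\begin{lemma}\label{lem:thick}
If $\Omega$ is thick, then $\CC\varphi\in\As$ for every admissible $\varphi\ne0$.
\end{lemma}
\begin{proof}
Translate $\Omega$ so that $c=0$ in Theorem~\ref{th:rows}. A symmetric set is not moved. Take $\Gamma$ as in \eqref{eq:Gamma} with $q<|\Omega|$. If $\Omega$ is not symmetric, use \eqref{eq:asym} to choose $q$ so small that no subset of measure at least $|\Omega|-q$ is symmetric. Put
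$$H=[\Gamma]^\perp,\qquad \cM=\{f\in H \mid \operatorname{Re}\langle f,ix_2e_n\rangle=0\text{ for all }n\in\Gamma\}.$$

{\bf Step 1: the derivatives lower the dimension.} Lemma~\ref{lem:dim}(1) gives $\Dim H\geq|\Omega|-q>0$. We claim that $\Dim\cM<\Dim H$. Otherwise $\cM=H$. Since $H$ is complex, this means that $x_2e_n\in[\Gamma]$ for all $n\in\Gamma$. Then $[\Gamma]$ is invariant under multiplication by $x_2$, and so by $e^{\pm ix_2}$. It follows that $[\Gamma]=[\Z^d]=L^2(\Omega)$, a contradiction.

Below, $\cZ$ will be the union of $\Gamma$ and one or two Bernoulli sets, chosen so that $V=[\cZ]^\perp$ is nonzero. Since $\Omega$ lies in a cube of side one, the invariant space $V_\infty$ of Lemma~\ref{lem:hole} has the form $L^2(S)$. By that lemma,
\begin{equation}\label{eq:S}
[\cZ^R]^\perp\to L^2(S),\qquad |S|\geq\Dim H\geq|\Omega|-q .
\end{equation}
Let $N$ be the closed real span of the vectors $P_V(ix_2e_n)$, $n\in\Gamma$. Its real orthogonal complement in $V$ is $\cM\cap V$. In the next two steps we choose $\cZ$ so that
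\begin{equation}\label{eq:N}
P_V\varphi\in N\quad\text{almost surely}.
\end{equation}
Let $X$ be an independent Bernoulli set with shift $(\frac12,0,\ldots,0)$ and density $p$, where $\Dim\cM<p<\Dim H$. By Lemma~\ref{lem:dim}, the space $H_X$ is nonzero and $\cM_X$ is flat.

{\bf Step 2: the symmetric case.} Take $\cZ=\Gamma\cup X$. The vectors $ix_2e_n$ are admissible, so $N$ consists of admissible vectors. Let $f\in\cM\cap V$ be admissible. The numbers $\langle f,ix_2e_n\rangle$ are then real, hence zero for $n\in\Gamma$. So $f$ and $if$ both lie in the flat space $\cM_X$, and $f=0$. Thus $N$ contains all admissible vectors of $V$, which gives \eqref{eq:N}.

{\bf Step 3: the nonsymmetric case.} Let $\widetilde\cM$ be the closed complex span of $\cM_X$. We claim that $\Dim\widetilde\cM<\Dim H_X$.

Suppose instead that $\widetilde\cM=H_X$ almost surely. By flatness and Plancherel's theorem, the inner product is real on $\cM_X$. So a real orthonormal basis $\{f_k\}$ of $\cM_X$ is a complex orthonormal basis of $H_X$, and
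$$K(\lambda,\mu):=\langle P_{H_X}e_\mu,e_\lambda\rangle=\sum_k\widehat f_k(\lambda)\overline{\widehat f_k(\mu)} .$$
For each $\lambda$, the numbers $\widehat f_k(\lambda)$ lie on one real line through the origin. Therefore all products $K(\lambda,\mu)K(\mu,\nu)K(\nu,\lambda)$ are real. The same then holds for $(\Gamma\cup X)^R$ in place of $\Gamma\cup X$. By \eqref{eq:S} it holds for the kernel $\widehat{1_S}(\lambda-\mu)$ of $L^2(S)$. This says that the continuous arg of $\widehat{1_S}$ is additive near the origin, and hence linear there. By analyticity, $e^{ib\cdot\lambda}\widehat{1_S}(\lambda)$ is real on $\R^d$ for some $b$. So $S$ is symmetric, contrary to the choice of $q$. The claim follows.

Now take a second independent Bernoulli set $X'$, with shift $(0,\frac12,0,\ldots,0)$ and with density strictly between $\Dim\widetilde\cM$ and $\Dim H_X$. Put $\cZ=\Gamma\cup X\cup X'$. By Lemma~\ref{lem:dim}(3) we have $V\neq\{0\}$ and $\cM\cap V=\{0\}$. Hence $N=V$, which gives \eqref{eq:N}.

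{\bf Step 4: passage to the limit.} Let $\psi$ be a finite real combination of the vectors $ix_2e_n$, $n\in\Gamma$. Its frequencies lie in a set $\Z\times A\subset\Gamma$ with $A$ a finite product set. By Theorem~\ref{th:rows} and Lemma~\ref{lem:add}(1),(2), we have $[\cZ]+\CC\psi\in\As$. It follows from \eqref{eq:N} and Lemma~\ref{lem:sum} that $[\cZ]+\CC\varphi\in\As$ almost surely. So $[\cZ^R]+\CC\varphi\in\As$ almost surely, for every $R$.

For small $q$, the function $\varphi$ does not vanish identically on $S$. Letting $R\to\infty$ and using \eqref{eq:S}, we obtain $L^2(\Omega\setminus S)+\CC\varphi\in\As$. Finally let $q\to0$.
\end{proof}

\subsection{Reduction to thick sets}
The next lemma removes the part of $\Omega$ with small cross-sections.

\begin{lemma}\label{lem:kill}
Let $\tau\in(0,1)$ be such that $\{t\mid w(t)=\tau\}$ is a null set, and put $\Omega'=\{x\in\Omega \mid w(x_1)>\tau\}$. Then $L^2(\Omega\setminus\Omega')\in\cA$. If $\Omega\subset[-\frac12,\frac12]^d$, then this space belongs to $\As$.
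\end{lemma}
\begin{proof}
Put $m=d-1$, and let $X\subset\R^m$ be a Bernoulli set of density $\tau$ with zero shift. For odd $L$, let $Y_L$ be its part with indices in $(-L/2,L/2)^m$, and put $X_L=Y_L+L\Z^m$. This is a stationary set of the form \eqref{eq:X}. Define $X_L^R$ in the same way from $X^R$. For $G\subset\R^m$ of finite measure, let $P_L^R$ be the projection onto $[X_L^R]$ in $L^2(G)$. We claim that for $f\in L^2(G)$,
\begin{align}
\lim_{L\to\infty}\EE\|f-P^R_Lf\|^2&=0\quad\text{for every }R,&&\text{if }|G|<\tau,\label{eq:small}\\
\lim_{R\to\infty}\limsup_{L\to\infty}\EE\|P^R_Lf\|^2&=0,&&\text{if }|G|>\tau.\label{eq:large}
\end{align}

We first prove \eqref{eq:small}. The set $X_L^R$ consists of $k_L$ cosets $a+L\Z^m$, and $k_L/L^m\to\tau$ in probability. Put $\Sigma(x)=\{y\in\frac{2\pi}L\Z^m \mid x+y\in G\}$. If $g\perp[X_L^R]$, then periodization gives
$$\sum_{y\in\Sigma(x)}g(x+y)e^{-ia\cdot y}=0$$
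for almost every $x$ and each of the $k_L$ cosets. Almost surely all minors of these systems are nonzero, since they form a countable family of nontrivial analytic functions of the points $a$. So $g$ vanishes wherever $\#\Sigma(x)\leq k_L$.

The mean of $\big|L^{-m}\#\Sigma(x)-|G|\big|$ over a period tends to zero. This is the convergence of Riemann sums in $L^1$; it follows by approximating $1_G$ with continuous functions of compact support. Consequently, $|\{x\in G \mid \#\Sigma(x)>\tau'L^m\}|\to0$ for every $\tau'>|G|$. This proves \eqref{eq:small}.

In \eqref{eq:large} we may assume that $G$ is bounded. Indeed, boundedly supported $f$ are dense, and enlarging $G$ can only decrease $\|P_L^Rf\|=\dist(f,[X_L^R]^\perp)$. By Lemma~\ref{lem:dim} we have $\Dim[X_L]\leq\tau=\Dim[X]$. Also $[Y_L]\subset[X_L]$, and $[Y_L]$ increases to $[X]$. Hence the projections $D_L=P_{[X_L]}-P_{[Y_L]}$ satisfy
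$$\EE\int_Q\|D_Le_\lambda\|^2d\lambda\leq\tau-\EE\int_Q\|P_{[Y_L]}e_\lambda\|^2d\lambda\longrightarrow0 .$$
The vectors $\int_Qu(\lambda)e_\lambda\,d\lambda$ with $u\in L^2(Q)$ are dense in $L^2(G)$. Therefore $\EE\|P_{[X_L]}f-P_{[X]}f\|^2\to0$ for all $f$. Conditioning on a fixed event of positive probability gives $\EE\|P_L^Rf-P_{[X^R]}f\|^2\to0$. Finally, $[X^R]\to\{0\}$ by Lemma~\ref{lem:hole}. This proves \eqref{eq:large}.

In $L^2(\Omega)$, the projection onto $[\R\times X_L^R]$ acts as $P_L^R$ on each cross-section $\Omega_t$. Integrating \eqref{eq:small} and \eqref{eq:large} in $t$, we get
$$\lim_{R\to\infty}\limsup_{L\to\infty}\EE\big\|P_{[\R\times X_L^R]}f-1_{\Omega\setminus\Omega'}f\big\|^2=0\qquad\text{for every }f\in L^2(\Omega).$$
So for any finite list of functions there is a realization for which all the errors are small. This proves the first assertion. If $\Omega\subset[-\frac12,\frac12]^d$, then $[\R\times X^R_L]=[\Z\times X_L^R]$, and the latter frequency set is separated.
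\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dense}]
We first show that $\CC\varphi\in\cA$ for every admissible $\varphi\neq0$.

Let $\Omega$ be bounded. After a dilation it lies in $[-\frac12,\frac12]^d$. For small $\tau$ the set $\Omega'$ of Lemma~\ref{lem:kill} is thick. It is symmetric about the origin if $\Omega$ is, and otherwise it is not symmetric, by \eqref{eq:asym}. Lemmas~\ref{lem:thick}, \ref{lem:kill} and \ref{lem:add}(4) give $L^2(\Omega\setminus\Omega')+\CC\varphi\in\As$. Letting $\tau\to0$, we obtain $\CC\varphi\in\As$.

Let $\Omega$ be unbounded. By a linear change of variables, Lemma~\ref{lem:kill} applies to any nonzero linear form in place of $x_1$. Each application removes arbitrarily small measure and preserves symmetry about the origin. Apply it successively to $x_1,\ldots,x_d$. The remaining set lies in a product $T_1\times\dots\times T_d$ of sets of finite measure.

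For a form $\pm x_1\pm\dots\pm x_d$, the cross-section function of this product is a constant multiple of a convolution of $d\geq2$ functions from $L^1\cap L^2$. So it tends to zero at infinity. After applying the lemma to each of these forms, we are therefore left with a bounded set $\Omega''$. By Lemma~\ref{lem:add}(4) and the bounded case, $L^2(\Omega\setminus\Omega'')+\CC\varphi\in\cA$. Letting $|\Omega\setminus\Omega''|\to0$, we obtain $\CC\varphi\in\cA$.

If $\varphi$ is not a multiple of an exponential, the approximating sets go to infinity by Lemma~\ref{lem:add}(3). Such vectors are dense among admissible vectors. So every line $\CC\varphi$ with admissible $\varphi$ can be approximated by sets going to infinity.

Suppose that $E$ can be approximated in this way, say $[Z_\nu]\to E$, and let $\varphi\notin E$ be admissible. Take sets $Z'_\mu$ going to infinity with $[Z_\mu']\to\CC\varphi$. By Lemma~\ref{lem:sum},
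$$\lim_{\nu\to\infty}\lim_{\mu\to\infty}[Z_\nu\cup Z_\mu']=E+\CC\varphi ,$$
and separation is preserved for large $\mu$. Every admissible closed subspace has an orthonormal basis of admissible vectors. Induction and one more limit complete the proof.
\end{proof}

\section{Proof of Theorem~\ref{th:rows}}\label{sect:Tech}

In this section $\Omega$ is thick, $A\subset\Z^{d-1}$ is a finite product set, and $\cL=[\Z\times A]$. For $a\in\Z^{d-1}$ we write $e_a=e^{ia\cdot x'}$. The norm of $L^2(w(t)\,dt/2\pi)$ is denoted by $\|\cdot\|_w$.

We need an elementary fact. Let $\mathcal Q$ be a finite-dimensional normed space of real-analytic functions on $\R^m$, and let $\tau>0$. Then
\begin{equation}\label{eq:remez}
\|q\|_{L^2(G)}\asymp\|q\|_{\mathcal Q}\quad\text{uniformly in }q\in\mathcal Q\text{ and in }G\subset[-\tfrac12,\tfrac12]^m\text{ with }|G|\geq\tau .
\end{equation}
This follows from compactness of the unit sphere of $\mathcal Q$, because each nonzero $q$ vanishes only on a null set. Applying it to the cross-sections, we obtain
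\begin{equation}\label{eq:angles}
\Big\|\sum_{a\in A}\Big(\omega_a(x_1)+\sum_{j=2}^d\omega_{a,j}(x_1)x_j\Big)e_a\Big\|\asymp\sum_a\|\omega_a\|_w+\sum_{a,j}\|\omega_{a,j}\|_w .
\end{equation}
In particular, $\cL$ consists of all sums $\sum_a\omega_a(x_1)e_a$ with $\|\omega_a\|_w<\infty$.

\subsection{One vector on each row}

\begin{lemma}\label{lem:slot}
There exists $c_1\in[-\frac12,\frac12]$, depending only on $w$ and equal to $0$ for even $w$, with the following property. For each $a\in A$ let
$$\psi_a=\sum_ke^{ik(x_1-c_1)}(\gamma_{k,a}\cdot x')\,e_a\ne0$$
be a finite sum with $\gamma_{k,a}\in\R^{d-1}$. Then $E:=\cL+\Span\{\psi_a\}_{a\in A}\in\Al$.
\end{lemma}
\begin{proof}
{\bf Step 1: coefficients of polynomials.} We regard polynomials as functions of $z=e^{it}$. Let $\Psi\in\cP_M$ minimize $\|\Psi\|_w$ under the condition $\Psi(0)=1$, and put $\kappa=\|\Psi\|_w$. Comparison with $(1-z)^M$ shows that $\kappa$ tends to zero exponentially, since $2\sin\frac14<1$.

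The polynomial $\Psi$ is the reversal of the $M$-th monic orthogonal polynomial. By Fej\'er's theorem, the zeros $z_l$ of the latter lie in the convex hull of the arc $\{e^{it}\mid |t|\leq\frac12\}$ (see~\cite[Section~1.7]{Simon}). Thus
$$\Psi(z)=\prod_{l=1}^M(1-\overline z_lz),\qquad s:=\sum_l\overline z_l,\qquad M/2\leq|s|\leq M .$$
Restrict $M$ to a subsequence along which $s/|s|\to e^{-ic_1}$. If $w$ is even, then $s>0$ and $c_1=0$.

Write $P(z)=\sum_kP_kz^k$ for $P\in\cP_M$. We have $|\Psi_k|\leq M^k$ and $\Psi_k=(-s)^k/k!+O_k(M^{k-1})$. The decomposition $P=P(0)\Psi+z\widetilde P$ is orthogonal. Hence $|P(0)|\leq\|P\|_w/\kappa$ and $\|\widetilde P\|_w\leq\|P\|_w$. Since $P_k=P(0)\Psi_k+\widetilde P_{k-1}$, induction on $k$ gives $|P_k|\leq(k+1)M^k\|P\|_w/\kappa$. Applying this bound to $\widetilde P$, we obtain
\begin{equation}\label{eq:coef}
P_k=\frac{(-s)^k}{k!}\Big(P(0)+O_k\Big(\frac{\|P\|_w}{\kappa M}\Big)\Big).
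\end{equation}

{\bf Step 2: the displacement.} Multiplication by $e^{ix_1}$ preserves $\cL$ and $\Al$. So we may assume that all $\gamma_{k,a}$ vanish outside a fixed range $0\leq k\leq K$. Put
$$\delta_{k,a}=\kappa\sqrt M\,\frac{k!}{(-|s|)^k}\,\gamma_{k,a},\qquad Z_M=\{(k,a+\delta_{k,a}) \mid 0\leq k\leq M,\ a\in A\}.$$
The displacements are real and exponentially small. We will show that $[Z_M]\to E$.

An element of $[Z_M]$ has the form $f=\sum_{a,k}P^a_k\,e^{ikx_1}e^{i\delta_{k,a}\cdot x'}e_a$ with $P^a\in\cP_M$. By \eqref{eq:coef},
$$P^a_k\delta_{k,a}=\kappa\sqrt M\,P^a(0)\Big(\frac s{|s|}\Big)^k\gamma_{k,a}+O\big(M^{-1/2}\|P^a\|_w\big),\qquad |P^a_k|\,|\delta_{k,a}|^2=O\big(\kappa M\|P^a\|_w\big).$$
Put $\beta_a=i\kappa\sqrt M\,P^a(0)$ and
$$f_0=\sum_a\big(P^a(e^{ix_1})e_a+\beta_a\psi_a\big)\in E .$$
Taylor's formula and \eqref{eq:angles} give
$$\|f-f_0\|\leq o(1)\sum_a\big(\|P^a\|_w+|\beta_a|\big)=o(1)\|f_0\|,$$
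uniformly in the polynomials. Hence $P_{[Z_M]}g\to0$ for every $g\perp E$.

Conversely, fix $a$ and let all the other polynomials be zero. The choice $P^a=\Psi/(i\kappa\sqrt M)$ gives $f\to\psi_a$. A fixed polynomial $P^a$ with $P^a(0)=0$ gives $f\to P^a(e^{ix_1})e_a$. By Runge's theorem for an arc, such polynomials are dense with respect to $\|\cdot\|_w$. Therefore $[Z_M]\to E$.
\end{proof}

We translate $\Omega$ in the first coordinate so that $c_1=0$. Call a function $\omega$ on $[-1,1]$ \emph{Hermitian} if $\omega(-t)=\overline{\omega(t)}$. A bounded Hermitian function is an $L^2$-limit of trigonometric polynomials with real coefficients. By Lemma~\ref{lem:sum}, Lemma~\ref{lem:slot} remains true for all nonzero vectors
\begin{equation}\label{eq:herm}
\psi_a=\sum_{j=2}^d\omega_{a,j}(x_1)\,x_j\,e_a\qquad\text{with bounded Hermitian }\omega_{a,j}.
\end{equation}

\subsection{A link between two rows}
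Put $\cT_M=\Span\{e^{ikx}\}_{|k|\leq M}$, where $x\in\R$. Let $\mu$ be a nonzero finite absolutely continuous measure on $[-\frac12,\frac12]$. Call $\zeta$ an \emph{extremal point} for $(\mu,M)$ if it maximizes
$$\sup\big\{|\Phi(e^{i\zeta})| \ \big|\ \Phi\in\cP_{2M+1},\ \|\Phi(e^{ix})\|_{L^2(\mu)}=1\big\}$$
over the interval $[\pi-1,\pi+1]$.

\begin{lemma}\label{lem:parallel}
For every $m\in\Z$ there exist $C_m$ and $M_m$, independent of $\mu$, such that for $M\geq M_m$ and every extremal point $\zeta$ we have, in $L^2(\mu)$,
$$\dist\big(xe^{imx}-e^{im\zeta}x,\ \cT_M\big)\leq C_mM^{-1/2}\dist(x,\cT_M).$$
\end{lemma}
\begin{proof}
Put $n=2M+1$, $z=e^{ix}$ and $\sigma=e^{i\zeta}$. Let $\Phi$ be an extremal polynomial for $\zeta$, of norm one.

{\bf Step 1: the zeros of $\Phi$.} Every polynomial in $\cP_n$ can be written as $(\sigma-z)^nq(u)$, where $u=i\frac{\sigma+z}{\sigma-z}$ and $q\in\cP_n$. Its value at $\sigma$ is a fixed multiple of the coefficient of $u^n$. The map $z\mapsto u$ takes the arc $|x|\leq\frac12$ onto a real interval. So $\Phi$ corresponds to the $n$-th orthogonal polynomial of a measure on that interval. Consequently, $\Phi$ has $n$ simple zeros $e^{ix_l}$ with $|x_l|\leq\frac12$.

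Put $b_l=\cot\frac{\zeta-x_l}2$, so that $|b_l|\leq1$. The logarithmic derivative of $|\Phi|$ along the circle at $\sigma$ is $\frac12\sum_lb_l$. It would be positive if $\zeta=\pi-1$ and negative if $\zeta=\pi+1$. Hence $\zeta$ is an interior maximum, and
\begin{equation}\label{eq:crit}
\sum_lb_l=0 .
\end{equation}
For $P\in\cP_{n-1}$, extremality gives $\|\Phi-(\sigma-z)P\|\geq1$. Therefore
\begin{equation}\label{eq:lower}
\dist\Big(\frac{\Phi}{\sigma-z},\ \cP_{n-1}\Big)\geq\frac12 .
\end{equation}

{\bf Step 2: interpolation.} Let $|m|\leq M$. Put $F_m(z)=z^{M+m}\log z$, where the cut runs along the ray through $\sigma$ and $\log e^{ix}=ix$ on the arc. Interpolate $F_m$ at the zeros of $\Phi$, and collapse the contour in Hermite's remainder formula onto the cut. With the substitution $\xi=\sigma e^y$ we obtain, modulo $\cP_{n-1}$,
$$F_m(z)\equiv\pm\Phi(z)\int_0^{\sigma\infty}\frac{\xi^{M+m}\,d\xi}{\Phi(\xi)(\xi-z)}=\pm\frac{\sigma^{M+m+1}\Phi(z)}{\Phi(\sigma)}\int_\R h(y)g(y)\,dy .$$
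Here the sign does not depend on $m$, and
$$h(y)=\frac{\Phi(\sigma)e^{ny/2}}{\Phi(\sigma e^y)}=\prod_{l=1}^n\Big(\cosh\frac y2-ib_l\sinh\frac y2\Big)^{-1},\qquad g(y)=\frac{e^{(m+1/2)y}}{\sigma e^y-z}.$$

We have $|h(y)|\leq\cosh^{-n}(y/2)$. By \eqref{eq:crit}, for $|y|\leq1$,
$$h(y)=\exp\Big(-\frac{y^2}8\sum_l(1+b_l^2)+O(n|y|^3)\Big).$$
Rescaling $y$ by $\sqrt n$ and using dominated convergence, we get $|\int h|\gtrsim n^{-1/2}$ for large $n$, uniformly in the $b_l$.

The angle between $\sigma$ and $z$ exceeds $\pi/2$, so $|\sigma e^y-z|\geq\max\{1,e^y\}$. Hence $|g(y)-g(0)|\lesssim_m|y|e^{(|m|+1)|y|}$, and for large $n$ we have $\int|h|\,|g-g(0)|\lesssim_m1/n$. Since $|g(0)|\geq\frac12$, it follows that
$$F_m(z)\equiv\alpha\,\sigma^m\,\frac{\Phi(z)}{\sigma-z}\big(1+O_m(n^{-1/2})\big)$$
uniformly on the arc, where $\alpha\ne0$ does not depend on $m$ or $z$. Thus
$$\dist(F_m-\sigma^mF_0,\cP_{n-1})\lesssim_m|\alpha|n^{-1/2},$$
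whereas $\dist(F_0,\cP_{n-1})\geq|\alpha|/4$ for large $n$, by \eqref{eq:lower}. It remains to divide by $iz^M$.
\end{proof}

For $c'\in\R^{d-1}$ and $a\in A$, let $N_a$ be the real space of all vectors $e^{-ia\cdot c'}\psi_a$, with $\psi_a$ as in \eqref{eq:herm}.

\begin{lemma}\label{lem:link}
There exists $c'=(c_2,\ldots,c_d)$, depending only on $\Omega$ and equal to $0$ if $\Omega=-\Omega$, with the following property. Let $a,b\in A$ differ in exactly one coordinate, and let $\eta>0$. Then there exist $u\in N_a$, $v\in N_b$ and a finite set $Y\subset\Z^d$ such that
\begin{equation}\label{eq:link}
\dist(u,\cL+[Y])\geq1/\eta,\qquad \dist(u-v,\cL+[Y])\leq\eta .
\end{equation}
\end{lemma}
\begin{proof}
{\bf Step 1: the choice of $c_j$.} Fix $j\in\{2,\ldots,d\}$. If $w(t)>0$, let $\mu_t$ be the image of the measure on $\Omega_t$ under $x'\mapsto x_j$. Let $\zeta_M(t)$ be the smallest extremal point for $(\mu_t,M)$ when $t>0$, and the largest one when $t\leq0$. If $w(t)=0$, put $\zeta_M(t)=\pi$. This function is measurable. Its even part is
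$$\vartheta_M(t)=\tfrac12\big(\zeta_M(t)+\zeta_M(-t)\big).$$
Choose $\theta_M$ in the essential range of $\vartheta_M$ on $\{w>0\}$. Restrict $M$ to a subsequence along which $\theta_M\to\theta$, and put $c_j=\theta-\pi$. If $\Omega=-\Omega$, then $\mu_{-t}$ is the reflection of $\mu_t$. In that case $\vartheta_M=\pi$ almost everywhere, and $c_j=0$. The set
$$D=\{t\in[-1,1] \mid |\vartheta_M(t)-\theta_M|<1/M\}$$
satisfies $D=-D$ and meets $\{w>0\}$ in positive measure.

{\bf Step 2: the vectors.} Suppose that $a$ and $b$ differ in the coordinate dual to $x_j$, and put $m=b_j-a_j$. Define
$$u=e^{-ia\cdot c'}1_D(x_1)\,x_je_a,\qquad v=(-1)^me^{-ib\cdot c'}1_D(x_1)\,e^{-im(\zeta_M-\vartheta_M)(x_1)}x_je_b .$$
The function $\zeta_M-\vartheta_M$ is odd, so $u\in N_a$ and $v\in N_b$.

Let $B\subset\Z^{d-1}$ consist of the points obtained from $a$ by changing $a_j$ by at most $M$. For large $M$ it contains all points of $A$ on this line. Put $\mathcal K=[\Z\times(A\cup B)]$. Distances to $\mathcal K$ can be computed on each cross-section separately. Put
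$$\Delta^2=\int_D\dist_{L^2(\mu_t)}(x,\cT_M)^2\,\frac{dt}{2\pi}>0 .$$
By Lemma~\ref{lem:parallel}, modulo $\mathcal K$ and up to an error of norm $o(\Delta)$, we may replace $x_je_b$ by $e^{im\zeta_M(x_1)}x_je_a$ in the formula for $v$. The result is $e^{im(\vartheta_M(x_1)-\theta)}u$. By the definition of $D$, this gives
\begin{equation}\label{eq:upperlink}
\dist(u-v,\mathcal K)=o(\Delta)\qquad\text{as }M\to\infty .
\end{equation}

{\bf Step 3: the lower bound.} We claim that $\dist(u,\mathcal K)\gtrsim\Delta$, uniformly in $M$. For $d=2$ we have $A\subset B$, and the two quantities are equal.

Let $d\geq3$ and $w(t)\geq\tau$. Let $g$ be any function of $x_j$, and let $q\in\Span\{e_{a'-a} \mid a'\in A\setminus B\}$. For large $M$ this is a fixed finite-dimensional space. The values of $x_j$ for which the section of $\Omega_t$ has measure at least $\tau/2$ form a set of measure at least $\tau/2$. On each such section, $g+q$ is a trigonometric polynomial in the remaining variables. Its constant term is $g(x_j)$, and $q$ consists of its nonconstant terms. Apply \eqref{eq:remez} first on these sections, and then in the variable $x_j$ to the coefficients of the nonconstant terms. We obtain $\|g+q\|_{L^2(\Omega_t)}\gtrsim\|q\|_{L^2(\Omega_t)}$. By the triangle inequality, $\|g+q\|_{L^2(\Omega_t)}\gtrsim\|g\|_{L^2(\mu_t)}$. Taking $g\in x_j+\cT_M$ and integrating over $D$ proves the claim.

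By the claim and \eqref{eq:upperlink}, we can fix $M$ such that $\dist(u-v,\mathcal K)<\eta^2\dist(u,\mathcal K)$. This strict inequality persists if $\mathcal K$ is replaced by $\cL+[Y]$ for a sufficiently large finite set $Y\subset\Z\times B$. Multiplying $u$ and $v$ by a common positive number gives \eqref{eq:link}.
\end{proof}

\subsection{Joining the rows}
For $B\subset A$ put $N_B=\sum_{a\in B}N_a$. Call a partition $A=B_1\cup\dots\cup B_r$ \emph{good} if
$$\cL+\Span\{\psi_1,\ldots,\psi_r\}\in\Al\qquad\text{for all nonzero }\psi_i\in N_{B_i}.$$
By \eqref{eq:angles}, such vectors are independent modulo $\cL$. By Lemma~\ref{lem:slot} and its extension \eqref{eq:herm}, the partition into single points is good.

\begin{lemma}\label{lem:merge}
Let $B_1,\ldots,B_r$ be a good partition, and suppose that some $a\in B_1$ and $b\in B_2$ differ in exactly one coordinate. Then the partition $B_1\cup B_2,B_3,\ldots,B_r$ is good.
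\end{lemma}
\begin{proof}
Fix $\psi_i\in N_{B_i}$ such that $\psi_1+\psi_2,\psi_3,\ldots,\psi_r$ are nonzero. Let $U$ be multiplication by $e^{ix_1}$. This unitary operator preserves $\cL$ and every $N_a$. By the Riemann--Lebesgue lemma, $U^n\to0$ weakly.

For small $\eta$ take $u,v,Y$ from Lemma~\ref{lem:link}. The norms of $u$ and $v$ are large, so $\psi_1+U^nu$ and $\psi_2-U^nv$ are nonzero for all $n$. By the hypothesis and Lemma~\ref{lem:add}(1),
$$E_{\eta,n}:=\cL+U^n[Y]+\Span\{\psi_1+U^nu,\ \psi_2-U^nv,\ \psi_3,\ldots,\psi_r\}\in\Al .$$
Put $F=(\cL+[Y])\ominus\cL$. Let $u'$ and $y$ be the components of $u$ and $u-v$ orthogonal to $\cL\oplus F$. Then $\|u'\|\geq1/\eta$ and $\|y\|\leq\eta$. Moreover,
$$E_{\eta,n}=E'_{\eta,n}+\Span\{\psi_1+\psi_2+U^ny,\ \psi_3,\ldots,\psi_r\},\qquad E'_{\eta,n}=\cL+U^nF+\CC(\psi_1+U^nu').$$

The projection onto $E'_{\eta,n}$ differs in norm by $O(\eta)$ from the projection onto $\cL\oplus U^n(F\oplus\CC u')$. For fixed $\eta$ the space $F\oplus\CC u'$ is finite-dimensional, so $U^n(F\oplus\CC u')\to\{0\}$ as $n\to\infty$. Let $\eta\to0$, and let $n=n(\eta)$ grow sufficiently fast. Then $E'_{\eta,n}\to\cL$, and Lemma~\ref{lem:sum} gives
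$$E_{\eta,n}\to\cL+\Span\{\psi_1+\psi_2,\psi_3,\ldots,\psi_r\}.$$
Hence the limit belongs to $\Al$.
\end{proof}

Since $A$ is a product set, any two of its points can be joined within $A$ by changing one coordinate at a time. Repeated use of Lemma~\ref{lem:merge} shows that the partition with a single part is good. So $\cL+\CC\psi\in\Al$ for every $\psi\in N_A$; for $\psi=0$ this is obvious. In the original coordinates, $N_A$ contains all finite real combinations of the functions $x_2e^{in\cdot(x-c)}$, $n\in\Z\times A$, where $c=(c_1,c')$. Theorem~\ref{th:rows} is proved, and with it Theorems~\ref{th:main}--\ref{th:young}.

\end{document}
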